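\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\coPSh}{\mathrm{coPSh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\cl}{\mathrm{cl}}
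\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title{Invertible modules and enriched presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Presheaves on a $\V$-enriched $\infty$-category form a dualizable $\V$-module. We study the converse question, raised by To\"en and Ramzi, of whether every invertible $\V$-module is a presheaf category, when $\V$ is stable and rigidly compactly generated.

We show that the answer is no. Over every field, we construct such a $\V$ and an invertible $\V$-module with no nonzero compact object. In contrast, we prove that the answer is yes for modules over any rational commutative ring spectrum, connective or not. Over an arbitrary commutative ring spectrum, every invertible module comes from an Azumaya algebra once finitely many primes are inverted.
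\end{abstract}

\tableofcontents

\section{Introduction}
\noindent An enriched $\infty$-category can be studied through its presheaves. Berman \cite{Ber} showed that presheaves on a $\V$-enriched category $\C$ form a presentable $\V$-module $\PSh^\V(\C)$, and that this module is dualizable, with the copresheaves as its dual. Problems about enriched categories thereby become problems in linear algebra over $\V$. One would like to know how much of this linear algebra is accounted for by enriched categories.

Suppose that $\V$ is a \emph{2-ring}: a compactly generated, stable, presentably symmetric monoidal $\infty$-category whose compact objects are exactly the dualizable ones. Then a $\V$-module is a presheaf category if and only if it is compactly generated. Dualizable modules need not be of this form, but invertibility is a far stronger condition.

\begin{question}\label{Question}
If $\V$ is a 2-ring, is every invertible $\V$-module a presheaf category?
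\end{question}

\noindent For $\V=\Mod_R$, the compactly generated invertible modules are the module categories of Azumaya algebras \cite{Toen,AG}. So the question is whether Azumaya algebras account for the whole categorical Brauer group. It goes back to To\"en \cite{Toen}. Ramzi conjectures a positive answer for all commutative ring spectra $R$, and notes the analogue over more general bases (\cite{Ram}, Conjecture 0.6 and the paragraph after it).

Stefanich proved that the answer is yes when $R$ is connective and truncated \cite{Ste}. Frolov recently found a smooth dualizable category which is not compactly generated \cite{Fro}, but it is not invertible. Over an abelian base, non-torsion gerbes give invertible modules without compact projective objects \cite{Ste}; their derived categories are nevertheless compactly generated \cite{Toen}.

Our first theorem answers Question \ref{Question} in the negative.

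\begin{theorem}\label{ThmA}
For every field $k$, there are a $k$-linear 2-ring $\V$ and an invertible $\V$-module $\M$ such that:
\begin{enumerate}
\item $\M$ has no nonzero compact object, and neither does $\M^{\otimes n}$ for any integer $n$ which is nonzero in $k$;
\item $\M$ becomes trivial modulo a square-zero ideal of the unit of $\V$;
\item the Balmer spectrum of $\V$ is a point.
\end{enumerate}
If $k$ has characteristic zero, we can also arrange that $\bigoplus_n[P,\Sigma^nQ]$ is finite-dimensional for all compact $P,Q\in\V$.
\end{theorem}

\noindent Thus compact generation of an invertible module can be destroyed by a first-order deformation. In characteristic zero, $\M$ has infinite order modulo the compactly generated invertible modules.

Our second theorem shows that ring spectra behave differently.

\begin{theorem}\label{ThmB}
Let $R$ be any commutative ring spectrum and $\M$ an invertible $\Mod_R$-module. There is an integer $N\geq1$ such that the base change of $\M$ to $R[1/N]$ is the category of modules over an Azumaya algebra. In particular, Ramzi's conjecture on invertible modules holds for every rational commutative ring spectrum.
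\end{theorem}

\noindent There is no connectivity, boundedness or noetherian hypothesis on $R$.

\subsection{Methods}
\noindent We use two known facts, which we phrase using Berman's theorems on presheaves. Base change commutes with limits of modules, so invertible modules can be built by descent. We can also place an invertible module inside a presheaf category, compatibly with base change, and there we have compact objects to work with.

For Theorem \ref{ThmA}, consider a graded algebra with nilpotent generators $x_i,y_j$ of degree $-1$ and $\varepsilon_{ij}$ of degree $0$. The class
$$w=\sum_{i,j}\varepsilon_{ij}x_iy_j$$
of degree $-2$ defines an invertible deformation of the category of modules over the algebra generated by the $x_i$ and $y_j$. A module deforms only if every $x_iy_j$ acts on it by zero. Give $x_i$ and $y_i$ the weight $e_i\in\Z^n$. Then, for each $i$, such a module needs cells whose weights differ by a nonzero multiple of $e_i$.

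We make this construction in a tensor category, such as Deligne's $\mathrm{Rep}(GL_t)$, where there are arbitrarily many indices but the weights of each object are bounded. There no nonzero compact module can deform.

For Theorem \ref{ThmB}, we reduce to finding one nonzero compact object. In characteristic zero, we may kill nonunits of even degree for this purpose. Once they are gone, $R$ has a resolution of length one by modules over a residue field $K$. We take the image of a compact map over $K$, equip it with the induced connection, and show that the fiber of the connection is compact. Since the resolution has length one, there is no integrability condition to check.

\subsection{What is not settled here}
\noindent The 2-ring of Theorem \ref{ThmA} is not generated by its unit, so it is not a counterexample to Ramzi's conjecture for ring spectra. We prove that conjecture away from finitely many primes, depending on the module. We do not decide whether one can always take $N=1$ in Theorem \ref{ThmB}.

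\subsection{Summary}
\noindent Section \ref{S2} collects what we need about presheaves, descent and compact objects. Section \ref{S3} treats first-order deformations of the unit module. We prove Theorem \ref{ThmA} in Section \ref{S4} and Theorem \ref{ThmB} in Section \ref{S5}.

A reader who wants only the counterexample can omit Sections \ref{S23} and \ref{S5}. Section \ref{S5} is independent of Sections \ref{S3} and \ref{S4}.

\subsection{Credits}
\noindent Section \ref{S2} contains nothing new. The descent theorem is Mathew's \cite{Mat1}. The two lifting lemmas are forms of results of Efimov \cite{Ef1,Ef2}, which extend the theorem of Thomason and Neeman \cite{Nee}. We give short proofs in the generality we need.

The obstruction in Section \ref{S3} is an instance of the characteristic morphism studied by Lowen \cite{Low}. The class $w$ is suggested by the growth in rank of matrix factorizations of quadrics \cite{BEH}. Tensor categories of non-moderate growth were used to produce counterexamples to a different conjecture by Barthel--Hyslop--Ramzi \cite{BHR} and Coulembier \cite{Cou}. Building such categories from ultraproducts is an idea of Deligne \cite{Del}.

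In Section \ref{S5}, the construction of residue fields by attaching cells follows Mathew \cite{Mat2}. Lemma \ref{LemField} is a variant of the case of a field, which is due to Stefanich \cite{Ste}.

\subsection{Notation}
\begin{enumerate}
\item A \emph{$\V$-module} is an object of $\Mod_\V(\mathrm{Pr}^L)$. Commutative algebras are $\mathbb{E}_\infty$-algebras, and degrees are homological.
\item The unit of $\V$ is $\one$, and $\Gamma X$ is the mapping spectrum from $\one$ to $X$.
\item If $A$ is a commutative algebra in $\V$ and $\M$ is a $\V$-module, then $\M_A$ is the $\infty$-category of $A$-modules in $\M$. In particular, $\V_A$ is a 2-ring.
\item Equations between morphisms hold in the homotopy category.
\end{enumerate}

\section{Preliminaries}\label{S2}
\noindent Throughout this section $\V$ is a 2-ring. We recall enriched presheaves in Section \ref{S21}. We apply them to descent in Section \ref{S22}, and to compact objects in Section \ref{S23}.

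\subsection{Enriched presheaves}\label{S21}
\begin{theorem}[\cite{Ber} 1.2--1.7 and 6.1]\label{ThmBer}
Let $\C$ be a $\V$-enriched category and $\M$ a $\V$-module.
\begin{enumerate}
\item $\PSh^\V(\C)$ is a $\V$-module generated by the representables. Colimits and the $\V$-action commute with each evaluation functor $\ev_X$.
\item Presheaves on $\C$ with values in $\M$ form the $\infty$-category $\PSh^\V(\C)\otimes_\V\M$.
\item $\PSh^\V(\C)$ is dualizable with dual $\coPSh^\V(\C)$. Maps of $\V$-modules $\PSh^\V(\C)\to\M$ correspond to copresheaves on $\C$ with values in $\M$.
\end{enumerate}
\end{theorem}

\noindent When $\C$ has one object with commutative endomorphism algebra $A$, this says that $\M_A\cong\V_A\otimes_\V\M$ and that $\V_A$ is dualizable. In particular, if $\M$ is invertible over $\V$, then $\M_A$ is invertible over $\V_A$.

Since $\V$ is generated by dualizable objects, a colimit-preserving right adjoint of a map of $\V$-modules is automatically $\V$-linear. The general results of \cite[Section 1]{Ram} therefore take the following form; for spectra, compare \cite[D.7.3.1]{SAG}.

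\begin{theorem}\label{ThmRam}
Let $\M$ be a $\V$-module.
\begin{enumerate}
\item $\M$ is a presheaf category if and only if it is compactly generated.
\item If $\M$ is dualizable, there is a small full enriched subcategory $\C\subseteq\M$ such that the functor $r:\PSh^\V(\C)\to\M$ classified by the inclusion has a fully faithful $\V$-linear left adjoint.
\end{enumerate}
\end{theorem}

\subsection{Descent}\label{S22}
\noindent A commutative algebra $A\in\V$ is \emph{descendable} if $\one$ lies in the thick subcategory generated by the objects $A\otimes X$, for $X\in\V$. This holds if $\one$ has a finite filtration whose quotients are $A$-modules, and it is preserved by base change. If $A$ is descendable, then $A\otimes-$ is conservative on every $\V$-module.

\begin{proposition}\label{PropDescent}
Let $A$ be descendable, and put $A^n=A^{\otimes(n+1)}$. Then base change is a symmetric monoidal equivalence from $\V$-modules to the totalization of the $\infty$-categories of $\V_{A^\bullet}$-modules. Moreover, $\M\cong\Tot\M_{A^\bullet}$ for each $\V$-module $\M$.
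\end{proposition}

\begin{proof}
Base change has the right adjoint $\M^\bullet\mapsto\Tot\M^\bullet$. By Theorem \ref{ThmBer}, the functor $\M\mapsto\M_A$ is tensor product with a dualizable module, so it preserves limits. Hence $(\Tot\M^\bullet)_A\cong\Tot\M^{\bullet+1}\cong\M^0$, the shifted cosimplicial object being split. So the counit is an equivalence, and the unit becomes one after applying $(-)_A$.

It remains to show that a map $G:\M\to\M'$ is an equivalence whenever $G_A$ is. Such a $G$ induces equivalences on the spaces $\Map(x,A\otimes y)$, and its image contains every $A\otimes y'$. By descendability, objects of these forms generate $\M$ and $\M'$ as thick subcategories. So $G$ is fully faithful and essentially surjective.
\end{proof}

\subsection{Lifting compact objects}\label{S23}
\noindent Let $\M$ be dualizable. Using Theorem \ref{ThmRam}, we regard $\M$ as a full submodule of a compactly generated module $\PP=\PSh^\V(\C)$. The inclusion has the colimit-preserving right adjoint $r$, with counit $c:rP\to P$. It follows that an object of $\M$ is compact in $\M$ if and only if it is compact in $\PP$.

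For any commutative algebra $A$, the inclusion $\M_A\subseteq\PP_A$ has the same properties, and $r$ commutes with base change.

\begin{lemma}\label{LemDiff}
Let $\phi,\psi:P'\to P$ be maps between compact objects of $\PP$. Suppose that $\cofib(\phi)\in\M$ and that $\psi$ factors through an object of $\M$. Then $\cofib(\phi-\psi)$ is a compact object of $\M$.
\end{lemma}

\begin{proof}
The exact functor $\cofib(c):\PP\to\PP$ has kernel $\M$. It inverts $\phi$ and kills $\psi$, so it inverts $\phi-\psi$.
\end{proof}

\noindent Note that if $e$ is an idempotent with image $x$, then $\cofib(1-e)\cong x\oplus\Sigma x$.

\begin{lemma}\label{LemColim}
Let $A=\colim A_j$ be a filtered colimit of commutative algebras, and let $x\in\M_A$ be compact. Then $x\oplus\Sigma x\cong A\otimes_{A_j}z$ for some $j$ and some compact $z\in\M_{A_j}$.
\end{lemma}

\begin{proof}
If $P,Q\in\PP_{A_j}$ and $P$ is compact, every map between their base changes to $A$ is defined over some $A_{j'}$. Since $\PP$ is compactly generated, it follows that $x$ is a retract of $P_A=A\otimes_{A_j}P$ for some $j$ and some compact $P\in\PP_{A_j}$.

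Choose $s:x\to P_A$ and $t:P_A\to x$ with $ts=1$. As $x\in\M_A$, we can write $s=cs'$ with $s':x\to rP_A$. After enlarging $j$, the map $s't$ is the base change of a map $g:P\to rP$. By Lemma \ref{LemDiff}, $z=\cofib(1-cg)$ is a compact object of $\M_{A_j}$. Its base change is $\cofib(1-st)\cong x\oplus\Sigma x$.
\end{proof}

\begin{lemma}\label{LemQuot}
Let $\D\subseteq\M$ be a localizing subcategory generated by compact objects of $\M$, and let $L$ be the localization of $\M$ with kernel $\D$. If $x$ is compact in $L\M$, then $x\oplus\Sigma x\cong Lz$ for some compact $z\in\M$.
\end{lemma}

\begin{proof}
Write $L$ also for the localization of $\PP$ with kernel $\D$. It preserves colimits and extends the given functor. It commutes with $r$, because $r$ is the identity on $\D$ and preserves the right orthogonal of $\D$. Hence $x$ is compact in $L\PP$.

Writing $x$ as a filtered colimit of compact objects of $\PP$ and applying $L$, we find a compact $P$ and maps $s:x\to LP$, $t:LP\to x$ with $ts=1$. As before, $s=(Lc)s'$ with $s':x\to LrP$. Consider the composite
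$$P\to LP\xrightarrow{s't}LrP\to\cofib(rP\to LrP).$$
Its target lies in $\D$, so it factors through an object $d\in\D$ which is compact in $\PP$. Let $\phi:P'\to P$ be the fiber of $P\to d$. Then $L\phi$ is invertible, and there is a map $g:P'\to rP$ with $Lg=s't\,L\phi$. By Lemma \ref{LemDiff}, $z=\cofib(\phi-cg)$ is a compact object of $\M$, and $Lz\cong\cofib(1-st)$.
\end{proof}

\section{Deformations of the unit module}\label{S3}
\noindent Fix a 2-ring $\U$. For a commutative algebra $B\in\U$, let $\Inv(B)$ be the space of invertible $\U_B$-modules, pointed by $\U_B$. For a $B$-module $I$, let $B\oplus I$ be the trivial square-zero extension, and put
$$\Inv(B;I)=\mathrm{fib}\big(\Inv(B\oplus I)\to\Inv(B)\big).$$
A point of this space is an invertible $\U_{B\oplus I}$-module $\M$ with an equivalence $\M_B\cong\U_B$. The goal of this section is the following.

\begin{proposition}\label{PropDef}
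There is a homomorphism $\cl:\pi_0\Inv(B;I)\to\pi_{-2}\Gamma I$, where the source is a group under tensor product, with these properties.
\begin{enumerate}
\item Let $B\to A$ be descendable, and put $A^n=A^{\otimes_B(n+1)}$. If $\Gamma(A^n\otimes_BI)$ is connective for all $n\geq0$, then $\cl$ is surjective.
\item Suppose $\cl(\M)=w$, and let $P\in\U_B$ be the base change of an object of $\M$. Then $P\otimes w:P\to P\otimes_B\Sigma^2I$ is zero.
\end{enumerate}
\end{proposition}

\noindent We first construct $\cl$. Let $F$ be a functor from $B$-modules to spaces with $F(0)$ contractible. The square which defines $\Sigma I$ gives a map $F(I)\to\Omega F(\Sigma I)$. Iterating, we get
$$\sigma_F:F(I)\to\Omega^2F(\Sigma^2I),$$
which is natural in $F$.

The loop space of $\Inv(B)$ is the space of linear automorphisms of $\U_B$. Its double loop space is the space of automorphisms of the identity functor, which is the space of units in $\Omega^\infty\Gamma B$. Every element of $\pi_0\Gamma(B\oplus I)$ lying over $1$ is a unit. So $a\mapsto1+a$ gives an equivalence
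$$\Omega^\infty\Gamma I\cong\Omega^2\Inv(B;I).$$
Taking $F=\Inv(B;-)$, we define
$$\cl=\sigma_F:\Inv(B;I)\to\Omega^2\Inv(B;\Sigma^2I)\cong\Omega^\infty\Sigma^2\Gamma I.$$
This map of pointed spaces is natural in the pair $(B,I)$. It is additive on $\pi_0$: the map $\sigma_F$ respects tensor products by naturality in $F$, the tensor product multiplies units, and $(1+a)(1+a')=1+a+a'$.

\begin{proof}[Proof of Proposition \ref{PropDef}]
(1) Up to a permutation of loop coordinates, $\Omega^2\cl$ is the map $\sigma_{\Omega^2F}$. This is an equivalence, because $\Omega^2F=\Omega^\infty\Gamma$ and $\Gamma$ is exact. So $\cl$ is an isomorphism on $\pi_i$ for $i\geq2$, for every pair $(B,I)$.

Put $I^n=A^n\otimes_BI$. By hypothesis, $\Omega^\infty\Sigma^2\Gamma I^n$ is simply connected. Hence the composite
$$\tau_{\geq2}\Inv(A^\bullet;I^\bullet)\to\Inv(A^\bullet;I^\bullet)\xrightarrow{\cl}\Omega^\infty\Sigma^2\Gamma I^\bullet$$
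is an equivalence of cosimplicial spaces, where $\tau_{\geq2}$ is the simply connected cover of the base component. So the totalization of the second map has a section.

Now $A^\bullet\oplus I^\bullet$ is the \v{C}ech nerve of $B\oplus I\to A\oplus I^0$, which is a base change of $B\to A$ and therefore descendable. By Proposition \ref{PropDescent}, the totalization of the second map is $\cl:\Inv(B;I)\to\Omega^\infty\Sigma^2\Gamma I$.

(2) Let $\Inv_*(B)$ be the space of pairs consisting of an invertible $\U_B$-module and an object of it. For a $B$-module $J$, let $G(J)$ be the fiber of $\Inv_*(B\oplus J)\to\Inv_*(B)$ over $(\U_B,P)$. Then $G(0)$ is contractible, and there is a forgetful map $G\to F$. By hypothesis, $\M$ lifts to $G(I)$. By naturality of $\sigma$, its class lifts to $\pi_2G(\Sigma^2I)$.

Put $B'=B\oplus\Sigma^2I$ and $P'=B'\otimes_BP$. We have shown that the unit $1+w$ of $B'$ is in the image of the first map in the exact sequence
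$$\pi_2\Inv_*(B')\to\pi_2\Inv(B')\to\pi_0\mathrm{Aut}_{B'}(P').$$
The second map evaluates an automorphism of the identity functor at $P'$. So $1+w$ acts as the identity on $P'=P\oplus(P\otimes_B\Sigma^2I)$. Its off-diagonal component $P\otimes w$ is therefore zero.
\end{proof}

\section{An invertible module without compact objects}\label{S4}
\noindent In this section we prove Theorem \ref{ThmA}. By Proposition \ref{PropDef}, we need a class $w$ which comes from a deformation and acts nontrivially on every nonzero compact module. Section \ref{S41} introduces the tensor categories in which we find it. Section \ref{S42} proves the theorem, assuming one proposition, and Section \ref{S43} proves that proposition.

\subsection{Inexhaustible objects}\label{S41}
\noindent Fix a field $k$. A \emph{split tensor category} is an essentially small, $k$-linear, abelian, rigid symmetric monoidal category $\A$ in which all short exact sequences split and $\mathrm{End}(\one)$ is a field. Its unit is simple. So for $X\neq0$, the coevaluation makes $\one$ a retract of $X\otimes X^\vee$.

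We write $\A[\Z^n]$ for the split tensor category of finitely supported $\Z^n$-graded objects, with no sign rule, and call the grading the \emph{weight}. Let $\chi_i$ be the unit placed in weight $e_i$. When $n=1$, we write $\chi$.

\begin{definition}\label{DefInex}
An object $V\in\A$ is \emph{inexhaustible} if, for every nonzero $X\in\A$, there are a split tensor category $\A'$, a $k$-linear symmetric monoidal functor $\Phi:\A\to\A'[\Z]$, and an object $Y\in\A'$ such that:
\begin{enumerate}
\item $\chi$ is a retract of $\Phi V$;
\item $\Hom(Y,(\Phi X)_j)$ is nonzero for $j=0$ and zero for $j\neq0$.
\end{enumerate}
\end{definition}

\noindent Both of our examples rest on the next observation. Put $|\lambda|=\sum_i|\lambda_i|$.

\begin{lemma}\label{LemFresh}
Let $S\subseteq\Z^n$ be nonempty, with $|\lambda|<n$ for all $\lambda\in S$. Then there are $\lambda\in S$ and an index $i$ such that $\lambda_i=0$ and $\lambda+je_i\notin S$ for all $j\neq0$.
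\end{lemma}

\begin{proof}
Take $\lambda\in S$ with $|\lambda|$ maximal. Some coordinate $\lambda_i$ vanishes, and then $|\lambda+je_i|>|\lambda|$ for $j\neq0$.
\end{proof}

\begin{example}\label{ExDeligne}
Suppose $k$ has characteristic zero. Deligne's category $\A_t=\mathrm{Rep}(GL_t)$ is the free additive, idempotent complete, $k$-linear symmetric monoidal category on a dualizable object $V_t$ of dimension $t$. If $t\notin\Z$, it is semisimple abelian, with finite-dimensional Hom spaces and $\mathrm{End}(\one)=k$ \cite[Section 10]{Del}. Fix such a $t$, say $t=1/2$. We claim that $V_t$ is inexhaustible.

A nonzero object $X$ is a retract of a finite sum of objects $V_t^{\otimes a}\otimes(V_t^\vee)^{\otimes b}$. Choose $n$ larger than every $a+b$ which occurs. The universal property gives a functor
$$\Phi:\A_t\to\A_{t-n}[\Z^n],\qquad V_t\mapsto V_{t-n}\oplus\chi_1\oplus\cdots\oplus\chi_n,$$
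with $V_{t-n}$ in weight zero. The object $\Phi X$ is nonzero, since $\one$ is a retract of $X\otimes X^\vee$. Apply Lemma \ref{LemFresh} to its set of weights. Splitting off the $i$th coordinate, write the target of $\Phi$ as $\A'[\Z]$ with $\A'=\A_{t-n}[\Z^{n-1}]$. Then we may take $Y$ to be the summand of $\Phi X$ of weight $\lambda$.
\end{example}

\begin{example}\label{ExUltra}
Let $k$ be any field, and fix a nonprincipal ultrafilter on the positive integers. An object of $\A$ is a sequence $(X_n)$, where $X_n$ is a finite-dimensional $\Z^n$-graded vector space, and the norms of the weights of $X_n$ are bounded independently of $n$. Morphisms are given by the ultraproduct of the spaces $\Hom(X_n,X_n')$. Kernels, cokernels, splittings, tensor products and duals can be formed termwise, and they preserve boundedness. So $\A$ is a split tensor category, with $\mathrm{End}(\one)$ an ultrapower of $k$.

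The object $V=(\chi_1\oplus\cdots\oplus\chi_n)_n$ is inexhaustible. Indeed, if $X\neq0$, then for almost all $n$, Lemma \ref{LemFresh} gives a weight $\lambda^{(n)}$ of $X_n$ and an index $i_n$. Define $\A'$ in the same way as $\A$, with $\Z^{n-1}$ in place of $\Z^n$. Splitting off the coordinate $i_n$ defines $\Phi:\A\to\A'[\Z]$; its values are finitely supported by boundedness. Take $Y_n$ to be the line of weight $\lambda^{(n)}$.
\end{example}

\subsection{The construction}\label{S42}
\noindent Let $V$ be an inexhaustible object of a split tensor category $\A$, and put
$$\U=\PSh^{\Mod_k}(\A)\cong\mathrm{Ind}\,K^b(\A).$$
This is a 2-ring, and its compact objects are the finite sums of shifts of objects of $\A$. We define commutative algebras in $\U$, using trivial square-zero extensions:
$$E=\one\oplus\Sigma^{-1}V,\qquad B=E\otimes E,\qquad R=B\oplus I,\quad\text{where }I=B\otimes(V\otimes V)^\vee.$$
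Let $m:\Sigma^{-2}V\otimes V\to B$ be the inclusion of the last summand, and let $w:\one\to\Sigma^2I$ correspond to $m$ under duality.

\begin{proposition}\label{PropAct}
If $P$ is a nonzero compact $B$-module, then multiplication by $m$ is a nonzero map of $B$-modules $\Sigma^{-2}V\otimes V\otimes P\to P$. Equivalently, $P\otimes w\neq0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmA}, assuming Proposition \ref{PropAct}]
We use Example \ref{ExDeligne} in characteristic zero and Example \ref{ExUltra} otherwise. Put $\V=\U_R$. The maps $B\to\one$, $R\to B$ and $R\to\one$ are descendable, since each source has a finite filtration by modules over the target.

We check the hypothesis of Proposition \ref{PropDef}(1) for $B\to A=\one$. Let $\U_{\geq0}$ be the closure of $\A$ under colimits and extensions. It is closed under tensor products. If $X\in\A$, then $\Gamma X$ is discrete, so $\Gamma$ sends $\U_{\geq0}$ to connective spectra. The skeletal filtration of the bar construction $\one\otimes_E\one$ has quotients
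$$\Sigma^j(\Sigma^{-1}V)^{\otimes j}\cong V^{\otimes j}.$$
Hence $\U_{\geq0}$ contains $\one\otimes_E\one$, and so it contains
$$A^n\otimes_BI\cong(\one\otimes_E\one)^{\otimes2n}\otimes(V\otimes V)^\vee.$$
We conclude that there is an $\M\in\Inv(B;I)$ with $\cl(\M)=w$. It is an invertible $\V$-module satisfying (2).

For (1), suppose $n\neq0$ in $k$, and let $x\in\M^{\otimes n}$ be compact. Its base change $P\in\U_B$ is compact, since the right adjoint of base change preserves colimits. As $\cl(\M^{\otimes n})=nw$, Proposition \ref{PropDef}(2) gives $P\otimes w=0$. So $P=0$ by Proposition \ref{PropAct}, and $x=0$ by descendability.

For (3), let $P\in\V$ be compact and nonzero. Then $P_0=\one\otimes_RP$ is compact and nonzero in $\U$, so $\one$ is a retract of $P_0\otimes P_0^\vee$. Hence the localizing ideal of $\V$ generated by $P$ contains the $R$-module $\one$. By descendability, it contains $R$. Since $R$ is compact, it lies in the thick ideal of compact objects generated by $P$. Thus zero is the only proper thick ideal of compact objects.

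Finally, in Example \ref{ExDeligne} the graded Hom spaces between compact objects of $\U$ are finite-dimensional. Since $R$ is compact in $\U$, the same holds for free $R$-modules on compact objects, and hence for all compact $R$-modules.
\end{proof}

\subsection{The action on compact modules}\label{S43}
\noindent Let $\Lambda=(k\oplus\Sigma^{-1}\chi)^{\otimes2}$, a commutative algebra in $\Z$-graded objects of $\Mod_k$. Its homotopy has a basis $1,x,y,xy$, in weights $0,1,1,2$.

\begin{lemma}\label{LemNak}
Let $Q$ be a graded $\Lambda$-module whose weights are bounded below. If $k\otimes_\Lambda Q$ is nonzero and concentrated in weight zero, then $xy$ acts nontrivially on $\pi_*Q$.
\end{lemma}

\begin{proof}
If a graded $\Lambda$-module $Q'$ has lowest weight $j$, then $Q'_j\cong(k\otimes_\Lambda Q')_j$, by the bar construction. Hence $Q$ has lowest weight zero, and $\Lambda\otimes Q_0\to Q$ becomes an equivalence after applying $k\otimes_\Lambda-$. By the same observation, its cofiber vanishes. So $Q$ is a nonzero free module.
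\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAct}]
The object $P_0=\one\otimes_BP$ is compact in $\U$, and it is nonzero because $B\to\one$ is descendable. Write $P_0=\bigoplus_i\Sigma^iX_i$ with $X_i\in\A$. Choose $\A'$, $\Phi$ and $Y$ as in Definition \ref{DefInex} for $X=\bigoplus_iX_i$.

Let $\U'$ be the $\infty$-category of $\Z$-graded objects in $\PSh^{\Mod_k}(\A')$. Then $\Phi$ extends to a colimit-preserving symmetric monoidal functor $\U\to\U'$. The retraction $\Phi V\to\chi$ induces a map of augmented algebras $\Phi B\to\Lambda$, where we regard $\Lambda$ as an algebra in $\U'$. Put
$$P'=\Lambda\otimes_{\Phi B}\Phi P,\qquad Q=\ev_YP'.$$
The $\Lambda$-module $P'$ is compact, so it has finitely many weights. By Theorem \ref{ThmBer}(1), $\ev_Y$ is $k$-linear and preserves colimits. So $Q$ is a graded $\Lambda$-module with finitely many weights, and
$$k\otimes_\Lambda Q\cong\ev_Y\Phi P_0.$$
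In weight $j$, this is $\bigoplus_i\Sigma^i\Hom(Y,(\Phi X_i)_j)$, which is nonzero exactly for $j=0$. By Lemma \ref{LemNak}, $xy$ acts nontrivially on $Q$.

Suppose that multiplication by $m$ were zero on $P$. By base change, the map $\Sigma^{-2}\Phi V\otimes\Phi V\otimes P'\to P'$ would be zero. Its restriction along the inclusion $\chi\to\Phi V$ in both factors is multiplication by $xy$. Then $xy$ would act by zero on $Q$, a contradiction.
\end{proof}

\section{Invertible modules over ring spectra}\label{S5}
\noindent We now take $\V=\Mod_R$ and prove Theorem \ref{ThmB}. The main step is:

\begin{proposition}\label{PropOne}
If $R$ is a nonzero rational commutative ring spectrum, then every invertible $\Mod_R$-module has a nonzero compact object.
\end{proposition}

\noindent We deduce the theorem from this in Section \ref{S51}. In Section \ref{S52} we construct a short resolution of $R$, and in Section \ref{S53} we use it to prove the proposition.

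\subsection{From one compact object to a generator}\label{S51}
\begin{lemma}\label{LemIdem}
Let $\M$ be an invertible $\Mod_R$-module, and let $\D\subseteq\M$ be a localizing subcategory generated by compact objects of $\M$. There is an idempotent commutative $R$-algebra $A$ such that the localization with kernel $\D$ is $A\otimes-$. Its image is $\M_A$.
\end{lemma}

\begin{proof}
The inclusion of $\D$ is $R$-linear and has a colimit-preserving right adjoint. So the localization $\mathrm{id}\to L$ is an idempotent object of $\Fun^L_R(\M,\M)$. Since $\M$ is invertible, the action $\Mod_R\to\Fun^L_R(\M,\M)$ is a monoidal equivalence. Idempotent objects of $\Mod_R$ are commutative algebras, and the local objects are their modules \cite[Section 4.8.2]{HA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}, assuming Proposition \ref{PropOne}]
First let $R$ be rational. Apply Lemma \ref{LemIdem} to the subcategory $\D$ generated by all compact objects. If $A\neq0$, then $\M_A$ has a nonzero compact object by Proposition \ref{PropOne}. Lemma \ref{LemQuot} then gives a compact object of $\M$ outside $\D$, which is absurd. So $\M$ is compactly generated.

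Thus $\M\cong\PSh^\V(\C)$ for some $\C$, and by Theorem \ref{ThmBer},
$$\Fun^L_R(\M,\M)\cong\coPSh^\V(\C)\otimes_\V\PSh^\V(\C).$$
This is compactly generated by the functors $\ev_X(-)\otimes\mathrm{rep}_Y$, where $\mathrm{rep}_Y$ is representable. The identity functor is compact, as it corresponds to $R\in\Mod_R$. So it lies in the thick subcategory generated by finitely many of these functors. The sum of the $\mathrm{rep}_Y$ which occur is a compact generator of $\M$.

Now let $R$ be arbitrary, and write $R\otimes\Q=\colim_NR[1/N]$. By Lemma \ref{LemColim}, after inverting an integer, there is a compact $z\in\M$ whose rationalization generates $\M_{R\otimes\Q}$. Apply Lemma \ref{LemIdem} to the subcategory generated by $z$. For every $y\in\M$, the object $A\otimes\Q\otimes y$ is rational and right orthogonal to the shifts of $z$, so it vanishes. Since $\M$ is invertible, $A\otimes\Q=0$. Hence $A[1/N]=0$ for some $N$, and $z$ generates $\M_{R[1/N]}$.

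Therefore $\M_{R[1/N]}$ is the category of modules over an algebra, and its inverse is the category of modules over the opposite algebra. An algebra whose module category is invertible among compactly generated linear categories is Azumaya \cite[Theorem 3.15]{AG}.
\end{proof}

\subsection{A resolution of length one}\label{S52}
\noindent If $A$ is rational and $a\in\pi_dA$, let $A/\!/a=A\otimes_{\mathrm{Sym}(\Sigma^d\Q)}\Q$ be the commutative algebra obtained by killing $a$. A \emph{graded field} is a nonzero graded ring whose nonzero homogeneous elements are invertible.

\begin{lemma}\label{LemRes}
Let $R$ be rational, and suppose that $k_*=\pi_{\mathrm{even}}R$ is a graded field. There are a commutative $R$-algebra $K$ with $\pi_*K=k_*$, an $R$-module $X$, and a fiber sequence of $R$-modules
$$R\to K\xrightarrow{\ d\ }X\otimes_RK$$
whose first map is the unit.
\end{lemma}

\begin{proof}
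Call a map of $R$-modules \emph{even} if it is a transfinite composite of maps whose cofibers are even shifts of $R$. This depends only on the cofiber of the map. We consider commutative $R$-algebras $A$ such that $R\to A$ is even and $k_*\to\pi_{\mathrm{even}}A$ is an isomorphism. If $a\in\pi_*A$ is nonzero of odd degree, we claim that $A'=A/\!/a$ is again such an algebra, and that $A\to A'$ is even.

The free algebra on $a$ is exterior, and $\Q$ is obtained from it by adjoining a polynomial generator $t$ of even degree with differential $a$. So $A'$ has an exhaustive filtration $A=F_0\to F_1\to\cdots$ with $F_j/F_{j-1}=A\cdot t^j$. In particular, $A\to A'$ is even. For $j\geq1$, the boundary map from $F_j/F_{j-1}$ to the preceding quotient is multiplication by $ja$. This is injective on even homotopy, because $k_*$ is a graded field. So $\pi_{\mathrm{even}}F_{j-1}\to\pi_{\mathrm{even}}F_j$ is surjective, and hence so is $k_*\to\pi_{\mathrm{even}}A'$. The cofiber sequence $\Sigma^{|a|}A'\to A\to A'$ shows that $A'\neq0$, so this surjection is an isomorphism. This proves the claim.

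Start with $R$, and kill its odd classes one at a time by transfinite induction, skipping those which have already become zero. Repeat this countably many times, and let $K$ be the colimit. Then $\pi_*K=k_*$, and $R\to K$ is even.

The cofiber $J$ of $R\to K$ has no odd homotopy, by the long exact sequence. So every map $\Sigma^{2i}R\to J$ extends over $\Sigma^{2i}K$: the obstruction to extending over each cell lies in $\pi_{\mathrm{odd}}J$. Choose a homogeneous $k_*$-basis of $\pi_*J$, and let $X$ be the corresponding sum of even shifts of $R$. The extensions give a map $X\otimes_RK\to J$, which is an isomorphism on homotopy.
\end{proof}

\subsection{Constructing a compact object}\label{S53}
\begin{lemma}\label{LemField}
Suppose that $\pi_*K$ is a graded field and $\mathcal{N}$ is an invertible $\Mod_K$-module. Then:
\begin{enumerate}
\item there is a conservative map of $\Mod_K$-modules $\Psi:\mathcal{N}\to\Mod_K$;
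\item every morphism of $\mathcal{N}$ is a split epimorphism followed by a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, $\Fun^L_K(\mathcal{N},\mathcal{N})$ is generated under colimits by functors $\Psi(-)\otimes x$, with $\Psi\in\mathcal{N}^\vee$ and $x\in\mathcal{N}$. It is also equivalent to $\Mod_K$, where every nonzero object has a shift of $K$ as a retract. So the identity functor is a retract of some $\Psi(-)\otimes x$. This proves (1).

Every map $f$ of $K$-modules admits a map $g$ with $fgf=f$. This property is preserved by functors and by retracts of morphisms, so it holds in $\mathcal{N}$. Splitting the idempotent $fg$ gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropOne}]
Suppose that $\M$ has no nonzero compact object.

\smallskip\noindent\emph{Step 1: We may assume that $\pi_{\mathrm{even}}R$ is a graded field.}
Consider the class of nonzero commutative $R$-algebras $A$ such that $\M_A$ has no nonzero compact object. It contains $R$, and it is closed under filtered colimits by Lemma \ref{LemColim}.

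Let $A$ be in this class, and let $a\in\pi_*A$ be a nonunit of even degree. As an $A$-module, $A/\!/a$ is the cofiber of $a$, so it is nonzero and dualizable. Hence restriction $\M_{A/\!/a}\to\M_A$ has a colimit-preserving right adjoint, and preserves compact objects. It is also conservative, so $A/\!/a$ is in the class.

Run through the even classes of $R$ by transfinite induction, killing each one unless it has become a unit. Repeat this countably many times. The colimit is in our class, and its even homotopy is a graded field. We replace $R$ by this colimit.

Choose $K$, $X$ and $d$ as in Lemma \ref{LemRes}. From now on, tensor products are over $R$. Each $z\in\M$ has a natural fiber sequence
\begin{equation}\label{EqRes}
z\to K\otimes z\xrightarrow{\ d_z\ }X\otimes K\otimes z.
\end{equation}
It splits after applying $K\otimes-$, since the multiplication $\mu:K\otimes K\otimes z\to K\otimes z$ is then a retraction of the first map.

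\smallskip\noindent\emph{Step 2: A compact object over $K$, with a connection.}
Choose $z\neq0$ in $\M$. By \eqref{EqRes}, $K\otimes z\neq0$. Embed $\M$ in a presheaf category $\PP$ as in Section \ref{S23}, and write $z$ as a filtered colimit of compact objects $P_\alpha$ of $\PP$. Then $z=\colim rP_\alpha$.

Let $\Psi$ be as in Lemma \ref{LemField}, for $\M_K$. A nonzero homotopy class of $\Psi(K\otimes z)$ comes from some $\Psi(K\otimes rP_\alpha)$. For this $\alpha$, put $z'=rP_\alpha$, and let $f:z'\to z$ be the natural map. Then $K\otimes f\neq0$. Factor it in $\M_K$ as
$$K\otimes z'\xrightarrow{\ q\ }P\xrightarrow{\ j\ }K\otimes z,$$
where $q$ has a section $s$ and $j$ has a retraction $\rho$. The identity of $P$ is $\rho(K\otimes f)s$, which factors through $K\otimes P_\alpha$. So $P$ is a nonzero compact object of $\M_K$.

Define a morphism of $\M$ by
$$\nabla=(X\otimes\rho)\,d_z\,j:P\to X\otimes P.$$
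Naturality of $d$ gives $d_zjq=(X\otimes jq)d_{z'}$. Composing with $X\otimes\rho$ gives the first equation below. The second follows by substituting the first into the naturality equation and composing with $s$:
\begin{equation}\label{EqNabla}
\nabla q=(X\otimes q)\,d_{z'},\qquad d_z\,j=(X\otimes j)\,\nabla.
\end{equation}
Let $\iota:p\to P$ be the fiber of $\nabla$. The map $z'\to P$ adjoint to $q$ is nonzero, and it lifts to $p$ by \eqref{EqNabla}. So $p\neq0$.

\smallskip\noindent\emph{Step 3: The object $p$ is compact.}
Apply $K\otimes-$ to \eqref{EqNabla}, and regard the results as equations in $\M_K$ through the new factor. Both $K\otimes d_{z'}$ and $K\otimes X\otimes q$ are split epimorphisms, so $K\otimes\nabla$ is one too. Hence $K\otimes\iota$ is a split monomorphism, and so is
$$h=K\otimes j\iota:K\otimes p\to K\otimes K\otimes z.$$
By \eqref{EqNabla}, $(K\otimes d_z)h=0$. So $h$ factors through a map $\theta:K\otimes p\to K\otimes z$ to the fiber of $K\otimes d_z$, and $\theta$ is again a split monomorphism. Moreover, $\theta=\mu h$. Since $j$ is $K$-linear, $\mu h$ is the composite
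$$K\otimes p\xrightarrow{K\otimes\iota}K\otimes P\to P\xrightarrow{\ j\ }K\otimes z,$$
where the middle map is the action. So $K\otimes p$ is a retract of $P$, and it is compact in $\M_K$.

It follows that the functor $y\mapsto\Map_\M(p,K\otimes y)\cong\Map_{\M_K}(K\otimes p,K\otimes y)$ preserves filtered colimits. The same is true with $X\otimes y$ in place of $y$. By \eqref{EqRes}, $\Map_\M(p,-)$ preserves filtered colimits. Thus $p$ is a nonzero compact object of $\M$, a contradiction.
\end{proof}

\end{document}
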